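# Optical properties of Kerr-Newman spacetime in the presence of a non-separable plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic results on the shadow of a rotating black hole in plasma have required a density for which the Hamilton-Jacobi equation separates. We remove this requirement for every non-extremal Kerr-Newman black hole. For a dilute plasma with no symmetry, which may also depend on time, the displacement of the shadow boundary is a single integral along the vacuum critical ray. We prove that the error is quadratic in the density. For a stationary axisymmetric plasma of any density we obtain an explicit upper bound on the inclination-averaged shadow area. It is attained by every separable plasma, and by every other one to first order. Neither this area nor the geometric-optics emission rate can therefore exceed its vacuum value, although an individual observer can see an enlarged shadow. For power-law densities we confine the boundary between two explicit curves without expanding in density or spin.

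## 1 Introduction

The image of M87* obtained by the Event Horizon Telescope [1] has made the black hole shadow an object of measurement. Its vacuum theory goes back to Synge [2] for the Schwarzschild metric and to Bardeen [3] for the Kerr metric. The charged rotating case was treated by de Vries [4].

Radio waves are refracted by the plasma around a black hole. The spherically symmetric problem was solved by Perlick, Tsupko and Bisnovatyi-Kogan [5]. A radial power-law density was considered for the Kerr metric in [6]. Babar, Babar and Atamurotov [7] considered it for the Kerr-Newman metric and reported that plasma increases both the shadow and the energy emission. These two papers use a Carter constant. Perlick and Tsupko [8] showed, however, that separation of variables requires a plasma frequency of the form

$$\omega_e^2=\frac{f_r(r)+f_\theta(\theta)}{r^2+a^2\cos^2\theta},$$

which for $a\neq0$ excludes every non-constant radial density. They found the exact shadow for this separable class. Its extensions to other metrics [9,10], the orbit analysis of [11], the expansions of Kobialko and Gal'tsov [12] and recent applications [13] all keep the separability condition. Non-separable densities have been studied by numerical ray tracing of particular models [14,15], in which the shadow shrinks.

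Here we treat non-separable densities analytically, with two tools taken from other subjects. The first is a perturbation integral along a separatrix, in the spirit of Melnikov [16]. It rests on the normal hyperbolicity of photon trapping, which is known to make the Kerr trapped set persist under small stationary perturbations [17]. We need an explicit formula, and we allow time dependence, so we give a direct proof. The second is the principle of transition state theory that the flux through any dividing surface bounds the transmitted flux [18].

The paper is arranged as follows. Section 2 gives the equations of motion, and Sec. 3 the properties of the effective potential and the critical rays. Section 4 derives the shadow boundary in a dilute plasma. Section 5 treats dense plasmas, the mean shadow area and the energy emission. We conclude in Sec. 6.

## 2 Photon Motion Around the Charged Black Hole in an Arbitrary Plasma

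The Kerr-Newman line element is

$$ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\big[a\,dt-(r^2+a^2)d\phi\big]^2, \tag{1}$$

with $\Delta=r^2-2Mr+a^2+Q^2$ and $\rho^2=r^2+a^2\cos^2\theta$. We take $a\ge0$ and $\mu=\sqrt{M^2-a^2-Q^2}>0$, so the horizons are at $r_\pm=M\pm\mu$.

Rays in a cold non-magnetized plasma are generated by $H=\frac12(g^{\mu\nu}p_\mu p_\nu+\omega_e^2)=0$, where $\omega_e^2$ is proportional to the electron density [19]. Let $\omega$ be the value of $-p_t$ at the observer. We divide all momenta by $\omega$, write $E=-p_t$ and $L=p_\phi$, and describe the plasma by

$$W(t,r,\theta,\phi)=\rho^2\omega_e^2/\omega^2\ \ge 0. \tag{2}$$

Throughout, $W$ is of class $C^2$ for $r>r_+$. The plasma is separable when $W$ is a function of $r$ plus a function of $\theta$.

Put $r=M+\mu\cosh x$, so that $dx=dr/\sqrt\Delta$ and the horizon is at $x=0$. After multiplication by $\rho^2$ the Hamiltonian becomes

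$$\mathcal H=\tfrac12\big(p_x^2-U+K+W\big)=0, \tag{3}$$

$$U=\frac{P^2}{\Delta},\qquad P=(r^2+a^2)E-aL,\qquad K=p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2. \tag{4}$$

The function $K$ is smooth on the angular phase space $T^*S^2$, poles included.

We trace rays backwards. A dot denotes the derivative with respect to the Mino parameter $\lambda$ [20], taken to increase towards the past. Thus $\dot q=-\partial\mathcal H/\partial p$ and $\dot p=\partial\mathcal H/\partial q$, which gives

$$\dot x^2=U-K-W,\qquad \ddot x=\tfrac12\,\partial_x(U-W), \tag{5}$$

$$\dot E=-\tfrac12\,\partial_tW,\qquad \dot L=\tfrac12\,\partial_\phi W. \tag{6}$$

In general none of $E$, $L$ and $K$ is conserved.

We shall need the sign of $\partial_rU$ near the horizon and far from it. Every ray has $K\le U$, and $\rho^2E-P=a\sin\theta\,(L/\sin\theta-aE\sin\theta)$. Hence, for $P\ne0$,

$$\Delta\,\partial_rU=2U\Big[\frac{2r\Delta E}{P}-(r-M)\Big],\qquad \Big|\frac{\rho^2E}{P}-1\Big|\le\frac{a}{\sqrt\Delta}. \tag{7}$$

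Fix $r_1>r_+$ so that $4(\Delta+a\sqrt\Delta)\le r(r-M)$ on $(r_+,r_1]$. Then (7) gives

$$\Delta\,\partial_rU\le-\mu U\qquad(r_+<r\le r_1). \tag{8}$$

For $r\ge5M$ we use $a\sqrt\Delta\le M(r-M)$, which shows that the bracket in (7) is at least $r-5M+2M^2/r$. So there is a constant $c>0$ such that

$$P>0,\qquad U\ge cr^2,\qquad \partial_rU\ge cr\qquad(r\ge5M,\ E\ge\tfrac12). \tag{9}$$

The observer is at $(t_0,r_0,\theta_0,\phi_0)$ with $r_0\ge5M$. There $E=1$, and we write $W_0$ for the value of $W$. We label rays by celestial coordinates $(\alpha,\beta)$, or by polar coordinates $(b,\psi)$, defined at the observer by

$$\alpha=-\frac{L}{\sin\theta_0}=b\cos\psi-a\sin\theta_0,\qquad \beta=p_\theta=b\sin\psi. \tag{10}$$

Initially $K=b^2$. For a distant observer at whose position the plasma is negligible, $(\alpha,\beta)$ are Bardeen's coordinates. All sizes below refer to them.

The *screen* is the bounded set of rays with $b^2+W_0<U(r_0)$, started with $\dot r<0$. The light sources lie on the sphere $r=r_0$. A point of the screen is *bright* if its ray returns to this sphere, and *dark* if the ray tends to the horizon without returning. The dark points form the shadow.

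## 3 Effective Potential and Critical Rays

This section concerns the vacuum, $W=0$. Let $E>0$ and $P(r_+)>0$. Then $\partial_rU$ has the sign of $Y=2Er\Delta/(r-M)-P$. This function is negative at $r_+$ and positive at large $r$, and

$$\partial_rY=2E\Big[\frac{\Delta}{r-M}+\frac{\mu^2r}{(r-M)^2}\Big]>0 .$$

Hence $U$ has exactly one critical point $r_c(E,L)$, a non-degenerate minimum. We put $K_c=U(r_c)$ and

$$s=\operatorname{sgn}(r-r_c)\sqrt{U-K_c},\qquad R=\Delta s^2=P^2-K_c\Delta,\qquad G=K-K_c. \tag{11}$$

The function $s(x,E,L)$ is smooth, and $\partial_xs>0$ everywhere.

By (10), $P=r^2+a^2\cos^2\theta_0+ab\sin\theta_0\cos\psi$. A vacuum ray is captured if $P>b\sqrt\Delta$ on $[r_+,r_0]$. The vacuum shadow is therefore $b<b_c(\psi)$, where

$$\frac1{b_c(\psi)}=\max_{r>r_+}\frac{\sqrt\Delta-a\sin\theta_0\cos\psi}{r^2+a^2\cos^2\theta_0}. \tag{12}$$

Rays with $b>b_c$ meet a simple turning point and return.

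At $b=b_c$ we have $P(r_+)>0$ and $G=0$, and the maximum in (12) is attained at $r_c$. By (8) and (9), $r_1<r_c<5M$. The corresponding *critical ray* $\bar\gamma$ obeys $\dot x=-s$ and descends monotonically from $r_0$ towards the spherical photon orbit at $r_c$. Taken over all observers on the sphere, the initial data of critical rays form a compact set. Since $\partial_LK_c=-2ab_c/\sqrt{\Delta(r_c)}$, we find

$$\Gamma:=\partial_bG\big|_{b_c}=\frac{2(r_c^2+a^2\cos^2\theta_0)}{\sqrt{\Delta(r_c)}}>0. \tag{13}$$

For $E=1$ the variable $\zeta=\cos\theta$ satisfies

$$\dot\zeta^2=K-(L-a)^2-\Omega^2\zeta^2-a^2\zeta^4,\qquad \ddot\zeta=-\Omega^2\zeta-2a^2\zeta^3, \tag{14}$$

where $\Omega^2=K+2a(L-a)$. On a critical ray the same constant appears in the radial polynomial,

$$R=r^4-\Omega^2r^2+2MK_c\,r+\text{const}. \tag{15}$$

The condition $R'(r_c)=0$ gives $\Omega^2=2r_c^2+MK_c/r_c>0$.

We now show that neighbouring angular motions separate more slowly than any exponential. Let $\Phi_\lambda$ be the flow of $K/2$ on $T^*S^2$ at $E=1$. Let $Z$ be the compact invariant set on which $(K,L)$ lies within a small fixed distance of the critical values, so that $\Omega^2>0$ on $Z$.

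If $dK$ and $dL$ are linearly dependent at a point of $Z$, then $\zeta$ is constant on its orbit. By (14), $\zeta=0$, and the whole level set of $(K,L)$ is an equatorial circle. In the linearized motion about this circle, $\delta\zeta$ oscillates, $\delta L$ is constant and $\delta\phi$ grows at most linearly. Every other level set is regular and compact, and there $\|D\Phi_\lambda\|$ grows at most linearly by the Liouville-Arnold theorem [21].

Given $\nu>0$, we can therefore cover $Z$ by finitely many open sets, on each of which $\|D\Phi_{\lambda_j}\|<e^{\nu\lambda_j/2}$ for some $\lambda_j>0$. The chain rule then yields

$$\|D\Phi_\lambda\|\le C_\nu\,e^{\nu\lambda/2}\quad\text{on } Z,\qquad\lambda\ge0. \tag{16}$$

## 4 Shadow of Kerr-Newman Black Hole in a Dilute Plasma

We restore the plasma and assume no symmetry. The variable $u=\dot x+s(x,E,L)$ vanishes on vacuum critical rays. From (5), (6) and (11) it obeys the exact equation

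$$\dot u=(\partial_xs)\,u-\tfrac12F,\qquad F=\partial_xW+(\partial_Es)\,\partial_tW-(\partial_Ls)\,\partial_\phi W. \tag{17}$$

Differentiating $s^2=U-K_c$ with respect to $E$ and $L$ gives $F=\sqrt\Delta\,\mathcal DW$ for $r>r_c$, where

$$\mathcal D=\partial_r+\frac1{\sqrt R}\left\{\Big[\frac{(r^2+a^2)P}{\Delta}\Big]_{r_c}^{r}\partial_t+\Big[\frac{aP}{\Delta}\Big]_{r_c}^{r}\partial_\phi\right\}. \tag{18}$$

Here $[f]_{r_c}^r=f(r)-f(r_c)$. The coefficients of $\mathcal D$ stay bounded as $r\to r_c$.

Because $\partial_xs>0$, equation (17) is unstable, and the shadow boundary corresponds to the solution that stays small. Selecting this solution at first order gives the displacement of the boundary,

$$\boxed{\;b_1(\psi)=\frac{\sqrt{\Delta(r_c)}}{2(r_c^2+a^2\cos^2\theta_0)}\left[\int_{r_c}^{r_0}\mathcal DW\big|_{\bar\gamma}\,dr-W_0\right].\;} \tag{19}$$

The integral is taken along the vacuum critical ray seen at position angle $\psi$. The ray winds infinitely often near $r_c$, but the integrand is bounded. In units with $M=1$, the precise result is as follows.

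**Result 1.** *Suppose that on $r_+<r\le r_0$ the function $W$ and its derivatives up to second order, taken with $\partial_t$, $\Delta\partial_r$ and on the unit sphere, are bounded by $\epsilon$. There are constants $\epsilon_0,C>0$, depending only on $a$, $Q$ and $r_0$, such that for $\epsilon<\epsilon_0$ every point of the screen is*

$$\text{dark if}\quad b<b_c+b_1-C\epsilon^2,\qquad\text{bright if}\quad b>b_c+b_1+C\epsilon^2. \tag{20}$$

### 4.1 Proof of the boundary formula

Put $\delta=b-b_c(\psi)$ and $\eta=\epsilon+|\delta|$. We first assume $\eta\le\eta_0$, a small constant. A bar denotes evaluation on the critical ray $\bar\gamma(\lambda)$ with the same $\psi$. Constants are uniform in $\psi$ and in the observer's position on the sphere, by compactness.

While the ray is in the layer $r_1\le r\le r_0$, the rates $\dot E$, $\dot L$ and $\dot K$ are $O(\epsilon)$. For $\lambda\le\epsilon^{-1/2}$ these three quantities thus stay within $O(\eta+\epsilon^{1/2})$ of their critical values. We shall only need $\lambda=O(\ln\epsilon^{-1})$. In this range there are constants $\nu,C_1>0$ with

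$$\partial_xs\ge\nu,\qquad |F|\le\nu C_1\epsilon .$$

Moreover $F$ has Lipschitz constant $O(\epsilon)$, and $s(r_1)<0<s(r_0)$ with both values bounded away from zero. Let $\lambda_1\ge0$ be the first time at which $|u|\ge C_1\epsilon$. The ray cannot leave the layer earlier, since $\dot x=u-s$ points into it at both ends.

*(i) The sign of $u(\lambda_1)$ decides the fate of the ray.* From $\lambda_1$ on, (17) gives $d|u|/d\lambda\ge\nu|u|/2$. Since $u$ is bounded in the layer, the ray leaves it within a further time $O(\ln\epsilon^{-1})$.

If $u>0$, then $\dot x=u-s>0$ at $r_1$. The ray must leave through $r_0$, and it is bright.

If $u<0$, it must likewise leave through $r_1$. There $\dot x^2=s^2-G-W$ is bounded away from zero. Below $r_1$, (5) and (8) give

$$2\sqrt\Delta\,\ddot x\le-\mu\dot x^2+\epsilon .$$

The ray keeps accelerating inwards and reaches $x=0$, so it is dark.

*(ii) Until $\lambda_1$ the ray follows $\bar\gamma$.* We have $|E-1|=O(\epsilon\lambda)$ and $|L-\bar L|=O(\eta(1+\lambda))$. The radial equation $\dot x=u-s$ is contracting:

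$$\frac{d}{d\lambda}|x-\bar x|\le-\nu|x-\bar x|+C\eta(1+\lambda).$$

Therefore $|x-\bar x|=O(\eta(1+\lambda))$.

Define $\chi=\int_0^\lambda(aP/\Delta)\,d\lambda'$, so that $|\chi-\bar\chi|=O(\eta(1+\lambda)^2)$. The point $z=(\theta,\phi+\chi,p_\theta,L)$ stays in $Z$. Its velocity differs from the generator of $\Phi$ by $O(\epsilon(1+\lambda))$, while $\bar z$ follows $\Phi$ exactly. We differentiate $\Phi_{\lambda-\lambda'}(z(\lambda'))$ with respect to $\lambda'$, integrate, and use (16). This gives

$$\operatorname{dist}(z,\bar z)\le C\eta\,e^{\nu\lambda/2}+C\epsilon\int_0^\lambda e^{\nu(\lambda-\lambda')/2}(1+\lambda')\,d\lambda'\le C'\eta\,e^{\nu\lambda/2}. \tag{21}$$

Finally, $\dot t=\frac12\partial_E(K-U)$ is a smooth function of the variables already controlled. All coordinates, together with $E$ and $L$, thus differ from their values on $\bar\gamma$ by $O(\eta e^{\nu\lambda/2})$.

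*(iii) The sign of $u(\lambda_1)$ can be computed.* For $\lambda<\lambda_1$, step (ii) and $|u|\le C_1\epsilon$ turn (17) into

$$\dot u=\overline{\partial_xs}\;u-\tfrac12\bar F+O(\epsilon\eta\,e^{\nu\lambda/2}).$$

On the critical ray $\dot{\bar s}=-\overline{\partial_xs}\;\bar s$. So $\bar s>0$ is an integrating factor, and it decays at least as fast as $e^{-\nu\lambda}$. The error term multiplied by $\bar s$ therefore has integral $O(\epsilon\eta)$. In addition,

$$\int_0^\infty\bar s\bar F\,d\lambda=\int_{r_c}^{r_0}\mathcal DW\,dr=:I,\qquad\Big|\int_\lambda^\infty\bar s\bar F\,d\lambda'\Big|\le C_1\epsilon\,\bar s(\lambda).$$

With $J=2\bar s(0)u(0)-I$, we obtain a constant $C_2>0$ such that

$$|2\bar s\,u-J|\le C_1\epsilon\,\bar s+C_2\epsilon\eta\qquad(0\le\lambda\le\lambda_1). \tag{22}$$

Suppose that $|J|>2C_2\epsilon\eta$. For $\lambda<\lambda_1$, (22) gives $3C_1\bar s\ge C_2\epsilon$. Hence $\lambda_1$ is finite and of order at most $\ln\epsilon^{-1}$. If $u(\lambda_1)$ and $J$ had opposite signs, the left side of (22) would be at least $2C_1\epsilon\bar s+|J|$, which is impossible. By (i), the ray is bright for $J>0$ and dark for $J<0$.

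*(iv) Return to the screen.* The constraint (5) reads $u\,(s-\dot x)=G+W$. At the observer $\dot x<0$ and $G+W=O(\eta)$, so $u(0)=O(\eta)$. With (13) and (19) this gives

$$J=G+W_0-I+O(\eta^2)=\Gamma\,(\delta-b_1)+O(\eta^2). \tag{23}$$

Now $\eta\le C\epsilon+|\delta-b_1|$. If $\eta_0$ is small and $|\delta-b_1|$ exceeds a sufficiently large multiple of $\epsilon^2$, then $|J|>2C_2\epsilon\eta$ and $J$ has the sign of $\delta-b_1$. This proves (20) for $\eta\le\eta_0$.

The remaining points have $|\delta|\ge\eta_0/2$ once $\epsilon_0\le\eta_0/2$. Near the rim of the screen, $|\dot x|$ is small and $\ddot x$ has a positive lower bound by (9), so the ray returns at once. Elsewhere the vacuum ray leaves the layer transversally in uniformly bounded time. For small $\epsilon$ the true ray leaves through the same side, and the estimate below $r_1$ in (i) applies again. This completes the proof.

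### 4.2 Shadow seen by a distant observer

For a stationary plasma the constants can be made independent of $r_0$. Assume the hypothesis of Result 1 for $r\le5M$. For $r\ge5M$ assume that $W+r|\partial_rW|\le\epsilon r^2$, and that the first and second angular derivatives of $W$ are bounded by $\epsilon r^q$ for a fixed $q\in[0,1)$. This includes $\omega_e^2\propto1/r$, and $\omega_e^2\propto r^{-3/2}$ times any smooth function of the angles.

By (9), $\partial_r(U-W)\ge cr$ in the outer zone $r\ge5M$, with a smaller $c$. A ray moving outwards there is therefore bright. During the initial descent to its lowest radius $r_t$ in this zone, $\dot x^2\ge c(r^2-r_t^2)/2$. Hence $\int r^qd\lambda$ is uniformly bounded, and $L$ and $\sqrt K$ change by $O(\epsilon)$. Rays with $|\delta|\ge\eta_0/2$ thus stay away from the critical values and have their vacuum fate.

For the other rays $|\dot r|\ge cr^2$ in the outer zone, and we use $r$ as the parameter. The angular equations differ from the vacuum ones by $O(\epsilon r^{q-2})$, and the vacuum equations have Lipschitz constant $O(r^{-2})$. Both are integrable, so Gronwall's inequality keeps the ray within $O(\eta)$ of $\bar\gamma$.

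On the true ray,

$$\dot G=\tfrac12\big(\partial_{p_\theta}G\;\partial_\theta W+\partial_LG\;\partial_\phi W\big). \tag{24}$$

Integrating the right side along $\bar\gamma$ instead causes an error $O(\epsilon\eta)$. On $\bar\gamma$ that side equals $\dot r\,\mathcal DW-\dot W$. Consequently $b_1=O(\epsilon)$ uniformly in $r_0$, and $G+W-\int_{r_c}^r\mathcal DW\,dr$ has the same value at $r_0$ and at $5M$ up to $O(\epsilon\eta)$. Steps (i)–(iv) only use initial data within $O(\eta)$ of $\bar\gamma$, so they can be started at $5M$. This gives (20) uniformly in $r_0$.

### 4.3 Separable and non rotating limits

For a separable plasma, $\mathcal DW$ depends on $r$ alone and (19) reduces to

$$b_1=-W(r_c,\theta_0)/\Gamma. \tag{25}$$

This is the linearization of the exact separable boundary [8,9]. It is never positive, and it is even in $\psi$.

For $a=0$ we have $r_c=(3M+\sqrt{9M^2-8Q^2})/2$ and $\Gamma=2b_c$. In any stationary plasma the shadow radius is then

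$$R_{\rm sh}^2(\psi)=\frac{r_c^4}{\Delta(r_c)}-W_0+\int_{r_c}^{r_0}\partial_rW\big|_{\bar\gamma}\,dr+O(\epsilon^2). \tag{26}$$

For $Q=0$ and a spherical density this becomes $27M^2-9M^2\omega_e^2(3M)/\omega^2$, in agreement with [5].

### 4.4 Two effects that a separable plasma cannot produce

*A plasma can enlarge the shadow.* Place the observer on the axis, so that all critical rays share one function $\bar\theta(r)$. Choose $r_*\in(r_c,r_0)$ with $\theta_*=\bar\theta(r_*)\in(0,\pi)$ and $\bar\theta'(r_*)\neq0$. Take a ring $W=\epsilon\,w_1(r)w_2(\theta)$ with smooth $w_1,w_2\ge0$.

Let $w_1$ be supported in a small interval about $r_*$ on which $\bar\theta$ is injective, with $w_1'(r_*)>0$. Let $w_2(\theta_*)>0$, with support so narrow that the ray meets the ring only where $w_1'>0$. Then $W_0=0$ and the integral in (19) is positive. For small $\epsilon$ the shadow extends beyond the vacuum shadow in every direction.

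*A radial density breaks the mirror symmetry.* Every separable shadow is symmetric under $\beta\to-\beta$ [8]. Consider instead the profile $\omega_e^2=k/r$ of [7], and put $\kappa=k/\omega^2$. Then $W=\kappa(r+a^2\zeta^2/r)$, and

$$b_1=-\frac{\kappa}{\Gamma}\left[r_c+\frac{a^2\cos^2\theta_0}{r_0}+a^2\int_{r_c}^{r_0}\frac{\bar\zeta^2}{r^2}\,dr\right]. \tag{27}$$

Let $a\ne0$, $0<\theta_0<\pi/2$ and $0<\psi<\pi$. The rays at $\psi$ and $-\psi$ have the same radial motion, and their polar motions are $\bar\zeta(\lambda)$ and $\bar\zeta(-\lambda)$. Hence

$$b_1(\psi)-b_1(-\psi)=-\frac{\kappa a^2}{\Gamma}\int_0^\infty D(\lambda)\,g(\lambda)\,d\lambda, \tag{28}$$

where $D=\bar\zeta^2(\lambda)-\bar\zeta^2(-\lambda)$ and $g=\sqrt R/r^2$ on $\bar\gamma$.

The function $g$ is strictly decreasing. Indeed, by (15) the derivative of $g^2$ with respect to $y=1/r$ is $y$ times a polynomial of degree at most two. This polynomial is negative at $y=0$ and changes from negative to positive at $1/r_c$. It is therefore negative between these points.

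By (14), $\bar\zeta^2$ has a period $\Lambda$, is even about its maxima, and is strictly monotone between a maximum and a zero. Since $\bar\zeta(0)>0$ and $\dot{\bar\zeta}(0)=\beta\sin\theta_0>0$, the first maximum lies in $(0,\Lambda/2)$. It follows that $D>0$ on $(0,\Lambda/2)$. As $D$ is odd and periodic, the integral in (28) equals

$$\sum_{n\ge0}\int_0^{\Lambda/2}D(\lambda)\,\big[g(n\Lambda+\lambda)-g(n\Lambda+\Lambda-\lambda)\big]\,d\lambda>0 .$$

So, for every non-zero spin and every admissible charge, an observer north of the equator and off the axis sees the upper half of the boundary pulled in more than the lower half. No calculation based on a Carter constant can reproduce this.

## 5 Shadow of Kerr-Newman Black Hole in a Dense Plasma

We now drop the smallness assumption and take $W=W(r,\theta)$. Then $E=1$ and $L=-\alpha\sin\theta_0$ are conserved. By (5), $d(\dot x^2)/d\lambda=\dot r\,\partial_r(U-W)$. On the initial descent of a ray this integrates to the exact relation

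$$\dot x^2=U(r)-b^2-W_0+\int_r^{r_0}\partial_rW\big(r',\theta(r')\big)\,dr'. \tag{29}$$

The unknown function $\theta(r')$ is eliminated by introducing

$$f_{\rm in}(r)=W_0-\int_r^{r_0}\min_\theta\partial_rW\,dr',\qquad f_{\rm out}(r)=W_0-\int_r^{r_0}\max_\theta\partial_rW\,dr'. \tag{30}$$

These satisfy $U-b^2-f_{\rm in}\le\dot x^2\le U-b^2-f_{\rm out}$. Two criteria follow. All infima below are over $r_+<r\le r_0$.

(a) If $b^2<\inf(U-f_{\rm in})$, then $\dot x^2$ has a positive lower bound and the point is dark.

(b) Suppose that for some $r_*$ we have $b^2>(U-f_{\rm out})(r_*)$, and that $\partial_r(U-f_{\rm out})>0$ on $(r_*,r_0]$. The descent then stays in a compact part of $(r_*,r_0]$. There $2\ddot x\ge\sqrt\Delta\,\partial_r(U-f_{\rm out})$ has a positive lower bound. The ray turns and returns to $r_0$, so the point is bright.

For a separable plasma, $f_{\rm in}=f_{\rm out}=W(r,\theta_0)$ and the two bounds on $\dot x^2$ coincide.

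### 5.1 Shadow for a power-law density

Let $\omega_e^2/\omega^2=w(r)=\kappa r^{-h}$. Then $\partial_rW=(r^2w)'+a^2\cos^2\theta\,w'$ with $w'<0$, and so

$$f_{\rm in}=(r^2+a^2)\,w-a^2\sin^2\theta_0\,w(r_0),\qquad f_{\rm out}=r^2w+a^2\cos^2\theta_0\,w(r_0).$$

To apply (b) we expand $U$ in partial fractions,

$$U=r^2+2Mr+\text{const}+\frac1{2\mu}\left[\frac{P(r_+)^2}{r-r_+}-\frac{P(r_-)^2}{r-r_-}\right].$$

Since $0<r-r_+<r-r_-$, differentiation gives

$$U''\ge2+\frac{2\,(2r+2M-U')}{r-r_-}. \tag{31}$$

For $1\le h\le2$ and $\kappa\le4M^h$ we have $f_{\rm out}'\le4M$ and $f_{\rm out}''\le0$. By (31), every critical point of $U-f_{\rm out}$ is then a strict minimum, so there is at most one. On the screen $b^2<(U-f_{\rm out})(r_0)$. Criterion (b) therefore applies whenever $b^2>\inf(U-f_{\rm out})$. Dropping the terms in $w(r_0)$ only weakens the two criteria, and we arrive at the following.

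**Result 2.** *Let $\omega_e^2/\omega^2=\kappa r^{-h}$ with $1\le h\le2$ and $0<\kappa\le4M^h$. For every inclination, a point of the screen is*

$$\text{dark if}\quad b^2<\inf\Big[U-\frac{\kappa(r^2+a^2)}{r^h}\Big],\qquad\text{bright if}\quad b^2>\inf\Big[U-\frac{\kappa r^2}{r^h}\Big], \tag{32}$$

*where $b^2=(\alpha+a\sin\theta_0)^2+\beta^2$ and $U=(r^2+a^2+a\alpha\sin\theta_0)^2/\Delta$. At fixed $\alpha$ the two thresholds differ by at most $\kappa a^2/r_+^h$.*

For example, take $h=1$, $a=0.4M$, $Q=0$ and $\kappa=0.5M$. The thresholds then differ by less than $0.042M^2$, while $b^2$ is of order $27M^2$.

The second threshold is below $\inf U$, so the shadow lies strictly inside the vacuum shadow. This proves the shrinking found numerically for such profiles in [14]. It also excludes the enlargement reported for $h=1$ in [7].

### 5.2 Mean shadow area and emission energy

By Sec. 4.4, a general plasma need not shrink the shadow for each observer. We show that it cannot enlarge it on average.

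Let $A$ be the area of the shadow in the $(\alpha,\beta)$ plane. Since $\sin\theta_0\,d\alpha\,d\beta=dL\,dp_\theta$, its mean over inclinations is

$$\langle A\rangle=\frac12\int_0^\pi A\sin\theta_0\,d\theta_0=\int\sigma(L)\,dL. \tag{33}$$

Here $2\sigma(L)$ is the area of the set of dark points in the $(\theta_0,p_\theta)$ plane at fixed $L$.

Fix $L\neq0$ and any $r\in(r_+,r_0)$, and put

$$\Theta(r,\theta,L)=U-\Big(\frac{L}{\sin\theta}-a\sin\theta\Big)^2 .$$

Every dark ray reaches the radius $r$ for a first time. By (5) it does so at a point of the set

$$\mathcal B=\{(\theta,p_\theta):\ p_\theta^2\le\Theta-W\}.$$

Following rays forward in time from $\mathcal B$ to their first arrival at $r_0$, when that arrival is transversal, defines a map whose image contains all dark points.

On the interior of $\mathcal B$ this is a map between transversal sections of a Hamiltonian flow. Its domain is open and it preserves $d\theta\wedge dp_\theta$ [21]. The image of the interior thus has area at most that of $\mathcal B$.

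It remains to consider the null set $p_\theta^2=\Theta-W$, where $p_x=0$. There the map agrees with the one obtained by starting Hamilton's equations at $p_x=0$ from nearby $(\theta,p_\theta)$, without imposing $\mathcal H=0$. That map is $C^1$, so the image of this set has zero area. We conclude that $2\sigma(L)$ is at most the area of $\mathcal B$, for every $r$.

For a separable plasma $W=W_1(r)+W_2(\theta)$, criterion (a) shows that all points with $K+W_2<\inf(U-W_1)$ are dark. Their area is the infimum of the areas of $\mathcal B$, so the bound is attained. This includes the vacuum. Since $W\ge0$ can only reduce $\mathcal B$, we have proved the following.

**Result 3.** *For every stationary axisymmetric plasma, of any density, and every $L\ne0$,*

$$\sigma(L)\le\inf_r\int_0^\pi\sqrt{\max(\Theta-W,\,0)}\;d\theta\le\sigma_{\rm vac}(L). \tag{34}$$

*The first inequality is an equality for separable plasmas. In all cases $\langle A\rangle\le\langle A\rangle_{\rm vac}$.*

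The rays may be chaotic, and no regularity of the shadow boundary is assumed. Write $\Theta_c=\Theta(r_c(L),\theta,L)$. Choosing $r=r_c(L)$ in (34) shows that the mean area is strictly reduced if $W(r_c(L),\theta)>0$ at some point where $\Theta_c>0$. In other words, any plasma inside the vacuum photon region suffices.

The bound is also exact to first order without separability. Take any stationary plasma as in Result 1, not necessarily axisymmetric, and average over $\phi_0$ as well. By (13) and (20),

$$\langle A\rangle-\langle A\rangle_{\rm vac}=\frac1{4\pi}\int\delta_D(G)\,(I-W_0)\,d\theta\,dp_\theta\,d\phi\,dL+O(\epsilon^2),$$

where $\delta_D$ is the Dirac distribution.

At fixed $L$ and $r$, the angular data of $\bar\gamma$ arise from the initial data by the flow $\Phi$ and a rotation, through amounts that depend only on $L$ and $r$. Both preserve the measure $\delta_D(G)\,d\theta\,dp_\theta\,d\phi$. The $\partial_\phi$ term of $\mathcal D$ therefore integrates to zero. The $\partial_r$ term leaves only its end-point values, and the one at $r_0$ cancels $W_0$. Integration over $p_\theta$ gives

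$$\langle A\rangle=\langle A\rangle_{\rm vac}-\frac1{4\pi}\int_{\Theta_c>0}\frac{W(r_c(L),\theta,\phi)}{\sqrt{\Theta_c}}\,dL\,d\theta\,d\phi+O(\epsilon^2). \tag{35}$$

For an axisymmetric plasma, the bound (34) evaluated at $r_c(L)$ and integrated over $L$ is $1/4\pi$ times the phase-space volume of $\{G+W(r_c(L),\theta)\le0\}$. This has the same first-order expansion (35). Equation (35) also shows that, at first order, plasma outside the photon region only redistributes shadow area among the observers.

Finally we turn to the thermal radiation. In geometric optics a mode has transmission probability one if its ray connects the horizon to the observer, and zero otherwise. There are $2\omega^2\sigma(L)\,dL/\pi$ such modes in the interval $dL$, counting both polarizations. Hawking's formula [22] then gives

$$\frac{d^2\mathcal E}{d\omega\,dt}=\frac{\omega^3}{\pi^2}\int\frac{\sigma(L)\,dL}{e^{\omega(1-\Omega_HL)/T}-1}, \tag{36}$$

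with $\Omega_H=a/(r_+^2+a^2)$ and $T=\mu/[2\pi(r_+^2+a^2)]$. Wherever $\sigma_{\rm vac}>0$ we have $1-\Omega_HL=P(r_+)/(r_+^2+a^2)>0$, so the thermal weight is positive. Since (34) holds for each $L$, no stationary axisymmetric plasma can raise the emission rate (36) above its vacuum value at any frequency.

## 6 Conclusion

We have determined the Kerr-Newman shadow in plasma without a Carter constant. For a dilute plasma with arbitrary dependence on position and time, the boundary is given by (19) with an error quadratic in the density. The formula shows that a plasma ring can enlarge the shadow, and that a radial density removes its mirror symmetry about $\beta=0$. For power-law densities, (32) locates the boundary without a perturbative expansion. For every stationary axisymmetric density, (34) bounds the mean shadow area and the emission rate by their vacuum values.

These results concern geometric optics in a cold, transparent, non-magnetized plasma. The constants in Result 1 are not uniform in the extremal limit. The fine structure of the boundary inside the strips left by (20) and (32) is not determined. For a plasma without axial symmetry, the area inequality has been established only to first order.
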